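\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Set-Theoretic Complete Intersections and the Arithmetic Rank of Toric Varieties of Picard Number Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent B\u adescu and Valla proved that a rational normal scroll of dimension $\geq 2$ in $\PP^N$ has arithmetic rank $N-2$. In characteristic $p>0$ we determine the arithmetic rank of every nonsingular toric variety of Picard number two, embedded by any very ample complete linear system. It is $N-1$ if the hyperplane class is divisible by a prime other than $p$, and $N-2$ otherwise. The same holds for incomplete linear systems when $N$ is not too small. In particular, for Hirzebruch surfaces the divisibility obstruction of B\u adescu and Valla to being a set-theoretic complete intersection is the only one. The bound $N-1$ is proved for all linearly normal nonsingular toric varieties, in every characteristic.
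\end{abstract}

\section*{Introduction}

We shall be concerned with the following invariant.

\medskip
\noindent{\bf Definition.} For homogeneous polynomials (forms) $f_1,\ldots,f_r\in k[T_0,\ldots,T_N]$, let $\V(f_1,\ldots,f_r)\subseteq\PP^N$ be their common zero set. The {\em arithmetic rank} $\ara(Y)$ of a closed subset $Y\subseteq\PP^N$ is the least $r$ such that $Y=\V(f_1,\ldots,f_r)$ for some forms $f_i$. If $\ara(Y)$ equals the codimension of $Y$, then $Y$ is a {\em set-theoretic complete intersection}.
\medskip

B\u adescu and Valla \cite{BV} proved two theorems on this number. The first is a list of obstructions. For instance, a variety $Y$ of dimension $\geq2$ is not a set-theoretic complete intersection if $\OO_Y(1)$ is divisible in $\Pic(Y)$ by a prime different from the characteristic \cite[Theorem 1, v)]{BV}. The second says that rational normal scrolls of dimension $\geq 2$ have arithmetic rank $N-2$ \cite[Theorem 2]{BV}. In positive characteristic we extend the second theorem to all polarizations of these varieties, and to bases of any dimension. Divisibility of $\OO_Y(1)$ turns out to decide the answer.

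Fix integers $m,n\geq1$ and $0=e_0\leq e_1\leq\cdots\leq e_n$, and put
\begin{equation}\label{Y}
Y=\PP\big(\OO_{\PP^m}(e_0)\oplus\cdots\oplus\OO_{\PP^m}(e_n)\big),\qquad d=\dim(Y)=m+n.
\end{equation}
By Kleinschmidt \cite{Kl}, these are exactly the nonsingular projective toric varieties of Picard number two. The tautological class $\xi$ and the pull-back $\eta$ of $\OO_{\PP^m}(1)$ form a basis of $\Pic(Y)$, and $a\xi+b\eta$ is very ample if and only if $a,b\geq1$. Our main result is the following (see Theorem \ref{main} and Corollary \ref{hirz}).

\medskip
\noindent{\bf Theorem 1} {\em Let the characteristic be $p>0$, and let the variety \eqref{Y} be embedded in $\PP^N$ with hyperplane class $a\xi+b\eta$. Assume that the embedding is given by a complete linear system, or that $d=2$ and $N\geq7$, or that $N\geq\max\{10,d+4\}$. Then
$$\ara(Y)=\begin{cases}N-2&\text{if $\gcd(a,b)\in\{1,p,p^2,\ldots\}$,}\\ N-1&\text{otherwise.}\end{cases}$$
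In particular, a Hirzebruch surface so embedded is a set-theoretic complete intersection if and only if its hyperplane class is not divisible by a prime other than $p$.}
\medskip

Rational normal scrolls are the case $m=a=1$ with complete linear system. As recalled in \cite{BV}, the two-dimensional ones had been treated by Valla, Robbiano--Valla and Verdi, and the product of a conic with a projective space was treated by Varbaro \cite{Va}. The Segre varieties $\PP^m\times\PP^n$ are due to Bruns and Schw\"anzl \cite{BS}. All these varieties are swept out by linear spaces, whereas $Y$ contains no line when $a,b\geq2$. Theorem 1 also applies to rational scrolls that are not linearly normal.

The value $N-1$ depends neither on the characteristic being positive nor on the Picard number (see Theorem \ref{toric}).

\medskip
\noindent{\bf Theorem 2} {\em In any characteristic $p\geq0$, let $Y\subseteq\PP^N$ be a nonsingular toric variety of positive dimension, embedded by a complete linear system. Then $\ara(Y)\leq N-1$. Equality holds if $\OO_Y(1)$ is divisible by a prime other than $p$.}
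\medskip

For quadratic Veronese varieties this was proved by Barile \cite{Ba}.

In both theorems the lower bound is a known consequence of \'etale cohomology; it is recalled in Section 1. Section 2 contains the general tools for upper bounds. The main one says that suitable affine pieces can be added to a closed set without increasing the number of its equations. To reach $N-2$ in this way we start from a surface in $Y$ which is a set-theoretic complete intersection. Such surfaces are constructed in Section 3, and Theorem 1 is proved in Section 4.

The construction in Section 3 uses the Frobenius map, in the tradition of \cite{CN}, \cite{Ha} and, for toric varieties, \cite{BMT}. We do not prove the value $N-2$ in any new case in characteristic zero. The natural extension of Theorem 1 to toric varieties of Picard number $\geq3$ also remains open; there we only obtain $N-2\leq\ara(Y)\leq N-1$.

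The ground field $k$ is algebraically closed of characteristic $p\geq0$, and points are closed points. The affine cone over $X\subseteq\PP^N$ is denoted by $\widehat X$. If $p>0$, the letter $q$ denotes a power of $p$, possibly $1$. For toric varieties we refer to \cite{CLS}.

\section{Background material}

The following bounds are well known (see \cite{Ly} and \cite[Section 1]{BV}).

\begin{prop}\label{lower} Let $Y\subsetneq\PP^N$ be a closed subvariety and $\ell\neq p$ a prime.
\begin{enumerate}
\item[\em i)] If $\ara(Y)\leq N-2$, then $\OO_Y(1)$ is not divisible by $\ell$ in $\Pic(Y)$.
\item[\em ii)] If $\ara(Y)\leq N-3$, then $\Pic(Y)/\ell\Pic(Y)$ is cyclic.
\end{enumerate}
\end{prop}

\begin{proof} If $\ara(Y)\leq r$, then $U=\PP^N\setminus Y$ is a union of $r$ affine open sets, so $H^i(U,\mathbb Z/\ell)=0$ for $i\geq N+r$. By Poincar\'e duality, $H^i_c(U,\mu_\ell)=0$ for $i\leq N-r$. Hence the restriction
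$$\mathbb Z/\ell=H^2(\PP^N,\mu_\ell)\to H^2(Y,\mu_\ell)$$
is injective in case i) and bijective in case ii). By the Kummer sequence, $\Pic(Y)/\ell\Pic(Y)$ embeds in the target, and the generator of the source maps to the class of $\OO_Y(1)$.
\end{proof}

\begin{theorem}[see {\cite[Section 4]{BV}}]\label{scroll} In every characteristic, rational normal curves are set-theoretic complete intersections, and a nonsingular rational normal scroll of dimension $\geq2$ in $\PP^N$ has arithmetic rank $N-2$.
\end{theorem}

We shall also use the Quillen--Suslin theorem: every vector bundle on an affine space over $k$ is trivial.

\begin{lemma}\label{frob} Let $p>0$, and let $V\to W$ be a finite surjective morphism of reduced affine $k$-schemes of finite type. If $g\in k[V]$ is constant on the fibres, then $g^q\in k[W]$ for some $q$.
\end{lemma}

\begin{proof} The morphism $\Spec k[W][g]\to W$ is finite and bijective. It is therefore a universal homeomorphism, and so induces an isomorphism on perfections \cite[Lemma 3.8]{BhS}.
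\end{proof}

\begin{corollary}\label{frobtriv} Let $p>0$, and let $E,E_1$ be affine varieties with finite bijective morphisms $E_1\to E$ and $E_1\to\A^3$. Then every vector bundle on $E$ becomes trivial after pull-back by a power of the absolute Frobenius.
\end{corollary}

\begin{proof} Inside $k[E_1]$ we have $k[E]^q\subseteq k[\A^3]$ and $k[\A^3]^q\subseteq k[E]$ for large $q$. So the $q^2$-th power map of $k[E]$ factors through $k[\A^3]$, and the Quillen--Suslin theorem applies.
\end{proof}

\section{Upper bounds for the arithmetic rank}

The perturbation of equations in the first lemma is modelled on one that Barile and Terai \cite{BT} used for Stanley--Reisner ideals.

\begin{lemma}\label{attach} Let $X=\V(f_1,\ldots,f_{r-1},h)\subseteq\PP^N$ with $\deg h>0$, and let $W$ be a closed set with $W\cap\V(h)\subseteq X$. Put $U=\PP^N\setminus\V(h)$. Assume that $E=W\cap U$ is the zero set of an ideal $J\subseteq k[U]$ such that $J/J^2$ is generated by $r-1$ elements. Then
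$$\ara(X\cup W)\leq r\quad\text{and}\quad\ara\big(X\cup(W\cap\V(\theta))\big)\leq r$$
for every form $\theta$ of positive degree.
\end{lemma}

\begin{proof} Each $f_i$ vanishes on $W\cap\V(h)$, so a power of $f_i$ is congruent modulo $h$ to a form vanishing on $W$. We may thus assume that the $f_i$ vanish on $W$ and have a common degree $t\deg h$, with $t\geq1$. Let $g_1,\ldots,g_{r-1}\in J$ generate $J/J^2$. For large $\nu$ we have $(f_i/h^t)^\nu\in J^2$, and $h^{t\nu}g_i$ is a form divisible by $h$. Put
$$F_i=f_i^\nu+h^{t\nu}g_i,\qquad V=\V(F_1,\ldots,F_{r-1}).$$
Then $V\cap\V(h)=X$. The functions $F_i/h^{t\nu}$ lie in $J$ and generate $J/J^2$. By Nakayama's lemma they generate $J$ near $E$. Hence $V\cap U$ is the disjoint union of $E$ and a closed subset $E'$ of $U$.

The sets $X\cup E$ and $X\cup E'$ are closed in $\PP^N$, and $h$ vanishes on their intersection $X$. So some power of $h$ equals $G+G'$, where the form $G$ vanishes on $X\cup E$ and the form $G'$ vanishes on $X\cup E'$. Then $G$ has no zero on $E'$, and $G'$ has none on $E$. Therefore $G$ cuts out $X\cup W$ on $V$, while $Gh^{\deg\theta}+G'\theta^{\deg h}$ cuts out $X\cup(W\cap\V(\theta))$.
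\end{proof}

\begin{prop}\label{cell} Let $X,W\subseteq\PP^N$ be closed sets, and put $E=W\setminus X$. Assume that:
\begin{enumerate}
\item[\em a)] $\ara(X)\leq r$ and $\dim(E)\leq r-2$;
\item[\em b)] $W\cap X=W\cap\V(h)$ for some form $h$ of positive degree;
\item[\em c)] $E$ is the support of a closed subscheme of $\PP^N\setminus X$ whose conormal sheaf is generated by $r-1$ global sections.
\end{enumerate}
Then $\ara(X\cup W)\leq r$.
\end{prop}

\begin{proof} Write $X=\V(f_1,\ldots,f_r)$ with forms of the same degree. They have no common zero on $E$. Since $r-1>\dim(E)$, after a general linear change $f_1,\ldots,f_{r-1}$ have none either. Then $h$ and $f_r$ both vanish on $W\cap\V(f_1,\ldots,f_{r-1})$. By the Nullstellensatz there is a form
$$h'=f_r^\beta+\sum_{i<r}c_if_i,\qquad \beta\geq1,$$
which agrees on $\widehat W$ with a positive power of $h$. Now $X=\V(f_1,\ldots,f_{r-1},h')$ and $E=W\setminus\V(h')$, so Lemma \ref{attach} applies.
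\end{proof}

\begin{theorem}\label{toric} Let $Y\subseteq\PP^N$ be a nonsingular toric variety of positive dimension, embedded by a complete linear system. Then $\ara(Y)\leq N-1$, with equality if $\OO_Y(1)$ is divisible by a prime $\ell\neq p$.
\end{theorem}

\begin{proof} By Proposition \ref{lower}, only the inequality needs proof. The coordinates $T_0,\ldots,T_N$ correspond to the lattice points of the polytope of $Y$. Number these points $0,\ldots,N$ by increasing value of a general linear function. Put $\PP^i=\V(T_{i+1},\ldots,T_N)$ and $Y_i=Y\cap\PP^i$. Then $Y_i$ is the union of the orbits of the faces whose vertices all have numbers $\leq i$.

If the point $i>0$ is not a vertex, then $Y_i=Y_{i-1}$. If it is a vertex, it has $\epsilon\geq1$ descending edges, and $Y_i\setminus Y_{i-1}\cong\A^\epsilon$. Each edge gives a rational normal curve in the coordinates belonging to that edge.

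Let $i_0>0$ be the first vertex after $0$. We show by induction that, for $i\geq i_0$, the set $Y_i$ is defined in $\PP^i$ by $i-1$ equations. For $i=i_0$ it is a rational normal curve, and Theorem \ref{scroll} applies. For $i>i_0$ we have
$$X:=Y_{i-1}=\V(f_1,\ldots,f_{i-2},T_i)\subseteq\PP^i,$$
so we may assume that $i$ is a vertex. If $\epsilon\geq2$, the conormal bundle of $\A^\epsilon$ is trivial of rank $i-\epsilon\leq i-2$, and we apply Lemma \ref{attach} with $W=Y_i$ and $h=T_i$.

Let $\epsilon=1$. Then $Y_i=X\cup C$, where $C$ is the curve of the edge joining $i$ to a lower vertex $v$. There is another edge $[v,v']$ whose curve $C'$ lies in $X$: take a descending edge if $v\neq0$, and $[0,i_0]$ if $v=0$. Let $l,l'$ be the degrees of $C,C'$. Define $W\subseteq\PP^i$ by $l-1$ equations of $C$ in its own coordinates, $l'-1$ equations of $C'$ in its own coordinates, and the vanishing of the remaining $i-l-l'$ coordinates. These are $i-2$ equations. On the cone over a rational normal curve, the vanishing of one end coordinate forces the vanishing of all coordinates except the other end. Hence $W\cap\V(T_i)=C'$ and $W\cap\V(T_{v'})=C$. Lemma \ref{attach}, with $h=T_i$ and $\theta=T_{v'}$, completes the induction.
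\end{proof}

The identity in the next lemma is the one behind Cohn's matrix \cite{Co}. See \cite{BM} for related results on the minors of a matrix with a zero entry.

\begin{lemma}\label{union} Let $X\subseteq\PP^N$ be closed, and let $h,\lambda,g_1,g_2$ be forms of positive degree, with $h$ linear. Put $A=X\cap\V(h,\lambda)$ and $B=X\cap\V(g_1,g_2)$. If $B\cap\V(h)\subseteq A$, then $A\cup B$ is cut out on $X$ by two forms.
\end{lemma}

\begin{proof} We may assume $\deg g_1=\deg g_2$. As $\lambda$ vanishes on $B\cap\V(h)$, on $\widehat X$ we have $\lambda^\nu=\alpha g_1+\beta g_2+\gamma h$, with forms $\alpha,\beta$ of the same degree $t>0$. Put $f=\alpha g_1+\beta g_2$, so that $A=X\cap\V(h,f)$, and put
$$F_1=h^{2t}g_1+\beta f,\qquad F_2=h^{2t}g_2-\alpha f.$$
Since $g_2F_1-g_1F_2=f^2$, we get $X\cap\V(F_1,F_2)=X\cap\V(f,hg_1,hg_2)=A\cup B$.
\end{proof}

Now let $p>0$, and let $\Sigma\subseteq\PP^N$ be closed. Denote by $\mathcal A(\Sigma)$ the vector space of functions $z\colon\widehat\Sigma\to k$ such that, for some $q$, the function $z^q$ is the restriction of a form of degree $q$. A tuple $z=(z_1,\ldots,z_M)$ in $\mathcal A(\Sigma)$ is called {\em separating} if it maps $\widehat\Sigma$ injectively to $k^M$. In that case $(z_1^q,\ldots,z_M^q)$ is a finite morphism for large $q$, because it is homogeneous and vanishes only at the vertex. So the image of $z$ is the cone over a closed set $\Sigma_z\subseteq\PP^{M-1}$.

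The next result transfers equations from $\Sigma_z$ to $\Sigma$. Its proof exchanges one coordinate at a time, as in the uniqueness theorem for affine embeddings \cite{Sr}.

\begin{prop}\label{transfer} Let $p>0$, and let $z=(z_1,\ldots,z_M)$ be separating. Assume that $\Sigma_z\subseteq\PP^{M-1}$ is defined by $M-\delta$ equations. If $N\geq M-1$ and $N\geq2\dim(\Sigma)+2$, then $\ara(\Sigma)\leq N+1-\delta$.
\end{prop}

\begin{proof} After adding zero entries to $z$ we may assume $M=N+1$. The coordinates of $\PP^N$ also form a separating tuple. It thus suffices to prove that $\ara(\Sigma_z)=\ara(\Sigma_w)$ for any two separating tuples $z=(z_0,\ldots,z_N)$ and $w=(w_0,\ldots,w_N)$.

Suppose first that $z$ and $w$ differ in only one entry, say the last, and that $(z_0,\ldots,z_{N-1})$ is separating. By Lemma \ref{frob}, $(z_N-w_N)^q=G(z_0,\ldots,z_{N-1})$ for some $q$ and some form $G$ of degree $q$. If forms $F_i$ define $\Sigma_w$, then the expressions
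$$F_i\big(T_0,\ldots,T_{N-1},T_N-G^{1/q}\big)^q$$
are forms, and they define $\Sigma_z$. By symmetry the two arithmetic ranks agree.

In general, let $\Omega$ be the complement of the diagonal in $\widehat\Sigma\times\widehat\Sigma$. It has dimension $2\dim(\Sigma)+2\leq N$, and $k^*$ acts on it without fixed points. Each $f\in\mathcal A(\Sigma)$ defines the closed $k^*$-stable subset $\{(x,y):f(x)=f(y)\}$ of $\Omega$. If $f$ is a general linear combination of the entries of a separating tuple, intersecting with this subset lowers the dimension of any given nonempty closed subset of $\Omega$. After $N$ such steps we are left with a finite $k^*$-stable set, which must be empty.

Hence, after general linear changes of $z$ and of $w$, all the $N$-tuples
$$(w_0,\ldots,w_{i-1},z_{i+1},\ldots,z_N),\qquad i=0,\ldots,N,$$
are separating. By the first case we may then replace $z_i$ by $w_i$ for $i=0,\ldots,N$ in turn.
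\end{proof}

\section{Examples of surfaces that are set-theoretic complete intersections}

In this section $p>0$, and indices are taken modulo $4$. Let $l_1,\ldots,l_4$ be positive integers with $\gcd(l_i,l_{i+1})=1$ for all $i$. Take variables $x_1,\ldots,x_4$, and a variable $y_i$ for each $i$ with $l_i>1$. In the corresponding projective space, let $Z$ be defined by
\begin{equation}\label{Z}
y_i^{l_i}=x_i^{l_i-1}x_{i+1}\qquad(l_i>1).
\end{equation}

\begin{lemma}\label{factorial} $Z$ is an irreducible threefold, and every irreducible surface $Q\subset Z$ is cut out on $Z$ by one form.
\end{lemma}

\begin{proof} Consider the finite morphism $\pi\colon\A^4\to\widehat Z$ given by
$$x_i=z_i^{l_{i-1}l_i},\qquad y_i=z_i^{l_{i-1}(l_i-1)}z_{i+1}^{l_{i+1}}.$$
Let $G'$ be the group of all $\zeta\in(k^*)^4$ with $\zeta_i^{l_{i-1}l_i}=1$, acting coordinatewise on $\A^4$. We can write uniquely $\zeta_i=\alpha_i\beta_i$ with $\alpha_i^{l_{i-1}}=\beta_i^{l_i}=1$. Then $\zeta$ fixes the $x_i$ and multiplies $y_i$ by
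$$\varepsilon_i(\zeta)=\beta_i^{-l_{i-1}}\alpha_{i+1}^{l_{i+1}}.$$
By the coprimality, $\varepsilon_i$ can be made equal to any $l_i$-th root of unity by changing only $\beta_i$, or only $\alpha_{i+1}$. Such a change does not affect the other $\varepsilon_j$. In particular $\pi$ is surjective, which proves the first assertion.

Let $G\subseteq G'$ be the subgroup on which all $\varepsilon_i$ equal $1$. We claim that the fibres of $\pi$ are the $G$-orbits. If $\pi(z)=\pi(z')$, then $z'=\zeta z$ for some $\zeta\in G'$. If $z_iz_{i+1}\neq0$, necessarily $\varepsilon_i(\zeta)=1$. If $z_i=0$ (respectively $z_{i+1}=0$), we achieve $\varepsilon_i(\zeta)=1$ by changing $\beta_i$ (respectively $\alpha_{i+1}$), and this does not change $\zeta z$. The claim follows.

Some irreducible component of $\pi^{-1}(\widehat Q)$ maps onto $\widehat Q$. It is a hypersurface $\{g=0\}$, with $g$ homogeneous for the weights $\deg z_i=1/(l_{i-1}l_i)$. The polynomial $\prod_{\zeta\in G}g(\zeta z)$ is constant on the fibres of $\pi$ and vanishes exactly on $\pi^{-1}(\widehat Q)$. By Lemma \ref{frob}, a power of it is a form in the $x_i$ and $y_i$.
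\end{proof}

Let $P$ be a convex lattice quadrilateral with consecutive vertices $v_1,\ldots,v_4$. Write $v_{i+1}-v_i=l_iw_i$, with $w_i$ primitive; thus $l_i$ is the length of the $i$-th side. Let $(V_P,L_P)$ be the associated polarized normal toric surface.

\begin{definition} A surface $Q\subset\PP^N$ is a {\em coprime quadrilateral of level $q$} if its normalization is a bijective morphism $\nu\colon V_P\to Q$ with $\nu^*\OO_Q(1)\cong L_P^{\otimes q}$, where $P$ satisfies:
\begin{enumerate}
\item[i)] $\gcd(l_i,l_{i+1})=1$ for all $i$;
\item[ii)] $V_P$ is nonsingular at one of its four fixed points at least.
\end{enumerate}
The {\em sides} and {\em vertices} of $Q$ are the images of the invariant curves and of the fixed points.

Two coprime quadrilaterals of the same level {\em match} if their intersection consists of two adjacent sides of each, with the same three vertices, and in both normalizations the corresponding invariant curves map isomorphically onto these sides.
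\end{definition}

\begin{theorem}\label{seed} Let $Q,Q'\subset\PP^N$ be coprime quadrilaterals.
\begin{enumerate}
\item[\em i)] If $N\geq7$, then $Q$ is a set-theoretic complete intersection.
\item[\em ii)] If $Q$ and $Q'$ match and $N\geq10$, then $Q\cup Q'$ is a set-theoretic complete intersection. If both common sides have length $1$, then $N\geq8$ suffices.
\end{enumerate}
\end{theorem}

\begin{proof} i) Consider the sections
$$x_i=\chi^{qv_i},\qquad y_i=\chi^{q(v_i+w_i)}\quad(l_i>1)$$
of $L_P^{\otimes q}$. Since $\nu$ is finite and bijective, Lemma \ref{frob} shows that they define elements of $\mathcal A(Q)$.

They form a separating tuple. Indeed, the $x_i$ have no common zero on $V_P$, and the set of those which vanish at a point determines its orbit. The character $\chi^{qw_i}$ equals $y_i/x_i$, or $x_{i+1}/x_i$ if $l_i=1$. It is injective on the orbit of the $i$-th side. These four characters together are injective on the open orbit, because the $w_i$ generate the lattice by condition ii).

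The sections satisfy \eqref{Z}, so the image of $Q$ is an irreducible surface $\overline Q\subset Z$. If $M\leq8$ is the number of variables, then $Z$ is defined by $M-4$ equations. By Lemma \ref{factorial}, $\overline Q$ is defined by $M-3$. Now apply Proposition \ref{transfer} with $\delta=3$.

\medskip
ii) Mark the objects belonging to $Q'$ by a prime. Number the vertices so that the common sides are the first and the fourth. On these sides, each of $x_1,x_2,x_4,y_1,y_4$ has the same divisor as its primed counterpart, so the two agree up to a scalar. The scalars are determined by their values for $x_1$, $\chi^{qw_1}$ and $\chi^{qw_4}$. As $w_1',w_4'$ are linearly independent, we can make all of them $1$ by applying an element of the torus and a common rescaling to the primed sections.

These sections then glue to functions on $\widehat Q\cup\widehat{Q'}$. The sections $x_3,y_2,y_3$ vanish on $Q\cap Q'$, and we extend them by zero to $Q'$. Likewise we extend $x_3',y_2',y_3'$ by zero to $Q$. By Lemma \ref{frob} we obtain $M\leq11$ elements of $\mathcal A(Q\cup Q')$, and $M\leq 9$ if $l_1=l_4=1$. They form a separating tuple, because $x_3$ has no zero on $Q\setminus Q'$.

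Let $X\subset\PP^{M-1}$ be defined by the equations \eqref{Z} for the six sides; there are $M-5$ of them. Then $X\cap\V(x_3')=Z$ and $X\cap\V(x_3)=Z'$. By Lemma \ref{factorial}, the images of $Q$ and $Q'$ are
$$\overline Q=X\cap\V(x_3',\lambda),\qquad\overline{Q'}=X\cap\V(x_3,\lambda')$$
for suitable forms $\lambda,\lambda'$. Moreover $\overline{Q'}\cap\V(x_3')$ is the image of the two common sides, so it lies in $\overline Q$. By Lemma \ref{union}, $\overline Q\cup\overline{Q'}$ is defined by $M-3$ equations. We conclude again by Proposition \ref{transfer}.
\end{proof}

\section{The arithmetic rank of toric varieties of Picard number two}

\begin{theorem}\label{main} Let $p>0$, and let the variety \eqref{Y} be embedded in $\PP^N$ with hyperplane class $a\xi+b\eta$. Assume that the linear system is complete, or that $d=2$ and $N\geq7$, or that $N\geq\max\{10,d+4\}$. Then $\ara(Y)=N-2$ if $\gcd(a,b)$ is a power of $p$ (possibly $1$), and $\ara(Y)=N-1$ otherwise.
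\end{theorem}

\begin{corollary}\label{hirz} Under these hypotheses, $Y$ is a set-theoretic complete intersection if and only if $d=2$ and $\OO_Y(1)$ is not divisible by a prime other than $p$.
\end{corollary}

We first fix coordinates on $Y$ and prove two lemmas. Let $s_0,\ldots,s_m$ and $u_0,\ldots,u_n$ be the Cox coordinates. Here $s_i$ has class $\eta$, $u_j$ has class $\xi-e_j\eta$, and $Y$ is the quotient of $\{s\neq0,\ u\neq0\}$ by $(k^*)^2$. Put
$$Y_{i,j}=\{s_{i+1}=\cdots=s_m=0,\ u_{j+1}=\cdots=u_n=0\}.$$
This is a nonsingular subvariety of dimension $i+j$, covered by the charts $\{s_\alpha u_\beta\neq0\}\cong\A^{i+j}$ with $\alpha\leq i$ and $\beta\leq j$. The curves $Y_{1,0}$ and $Y_{0,1}$ have degrees $b$ and $a$. A polynomial in the Cox coordinates is called homogeneous if all its terms have the same class.

\begin{lemma}\label{chart} Let $X\subset\PP^N$ be closed, with $\ara(X)\leq r$. Let $W$ be either $Y_{i,j}$ or the divisor of a nonzero homogeneous polynomial on $Y_{i,j}$. Assume that $N-r+1\leq\dim(W)\leq r-2$ and that
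$$W\setminus X=W\cap\{\theta s_\alpha u_\beta\neq0\}$$
for some homogeneous polynomial $\theta$ and some $\alpha\leq i$, $\beta\leq j$. Then $\ara(X\cup W)\leq r$.
\end{lemma}

\begin{proof} We check conditions b) and c) of Proposition \ref{cell}. The classes of $s_\alpha$ and $u_\beta$ form a basis of $\Pic(Y)$ in which $\OO_Y(1)$ has positive coordinates. So $\theta s_\alpha^Au_\beta^B$ is a section of a positive power of $\OO_Y(1)$ for suitable $A,B>0$. A power of it is the restriction of a form, which gives b).

The conormal bundle of the chart $\{s_\alpha u_\beta\neq0\}$ in $\PP^N$ is trivial, by the Quillen--Suslin theorem. The affine scheme $W\setminus X$ is open in this chart or in a principal divisor on it. Hence its conormal sheaf is generated by $N-\dim(W)\leq r-1$ sections.
\end{proof}

In the next lemma $\OO_Y(1)=L^{\otimes q}$, where $L$ has class $a'\xi+b'\eta$ and $\gcd(a',b')=1$.

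\begin{lemma}\label{quads} The following surfaces are coprime quadrilaterals of level $q$. Any two of different types match along $Y_{1,0}\cup Y_{0,1}$.
\begin{enumerate}
\item[\em i)] $S=Y_{1,1}$.
\item[\em ii)] For $n\geq2$ and $c\geq1$, the surface
$$F_c=\{s_1^{c+e_1}u_1=s_0^{c+e_2}u_2\}\subset Y_{1,2}.$$
\item[\em iii)] For $m\geq2$ and $t\geq1$, the surface
$$G_t=\{s_1^{c+te_1}u_1^t=s_2^cu_0^t\}\subset Y_{2,1},$$
where $c=c(t)$ is the product of the primes that divide $b'$ but not $te_1$.
\end{enumerate}
\end{lemma}

\begin{proof} The surfaces $S$ and $F_c$ are toric $\PP^1$-bundles over $\PP^1$. Their sides are alternately fibres, of $L$-degree $a'$, and sections, of $L$-degree congruent to $b'$ modulo $a'$. This proves i) and ii).

For iii), put $c_1=c+te_1$ and $b_1=b'+a'e_1$. The definition of $c$ (which gives $c=1$ if $e_1=0$) implies
\begin{equation}\label{gcd}
\gcd(c,t)=\gcd(c,c_1)=\gcd(c_1,t)=\gcd(c,b_1)=\gcd(c_1,b')=1.
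\end{equation}
The divisor $G_t$ contains no invariant divisor of $Y_{2,1}$. In the chart $s_1=u_0=1$ it is the product of the $s_0$-line with the curve $u_1^t=s_2^c$. Hence $G_t$ is the closure of a subtorus, and its normalization is a toric surface with a nonsingular fixed point.

The boundary of $G_t$ consists of four curves. In cyclic order they are
$$\{s_2=u_1=0\},\qquad\{s_1=s_2=0\},\qquad\{s_1=u_0=0\},\qquad G_t\cap\{s_0=0\},$$
and they meet in four distinct points. Along the open orbit of each of the first three, after a monomial change of coordinates, $G_t$ is the product of $k^*$ with a curve $x^A=y^B$. The exponents $(A,B)$ are $(c,t)$, $(c,c_1)$ and $(c_1,t)$ respectively, and are coprime by \eqref{gcd}. Along the open orbit of the fourth curve, $G_t$ is nonsingular. So exactly one invariant curve of the normalization lies over each boundary curve, and it maps birationally. It follows that the normalization is bijective and that its polygon is a quadrilateral.

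The last curve has class $t\xi+c\eta$ on the surface $Y_{2,1}\cap\{s_0=0\}$, where $\xi^2=e_1$, $\xi\eta=1$ and $\eta^2=0$. So the $L$-degrees of the four sides are
$$b',\qquad a',\qquad b_1,\qquad tb_1+a'c=tb'+a'c_1.$$
By \eqref{gcd} and $\gcd(a',b')=1$, cyclically adjacent ones are coprime.

Finally, the intersection of two surfaces of different types is $\{s_1u_1=0\}\cap Y_{1,1}=Y_{1,0}\cup Y_{0,1}$. These two nonsingular curves are adjacent sides of each surface, and their vertices are the torus fixed points of $Y$ lying on them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] There are three steps.

\medskip
{\em Step $1$. If $\gcd(a,b)=q$ is a power of $p$, then $\ara(Y)\leq N-2$.}
\medskip

Write $(a,b)=q(a',b')$. We first show that we may assume the following:
\begin{enumerate}
\item[$(*)$] If $d=2$, then $N\geq7$. If $d\geq3$, then $N\geq d+4$, and either $N\geq10$, or $N=8$ and $a=b=1$.
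\end{enumerate}
Only complete linear systems need to be considered. If $m=a=1$, or if $n=b=1$ and $e_1=0$, then $Y$ is a rational normal scroll and Theorem \ref{scroll} applies. Otherwise we use
$$N+1=\sum_{\beta_0+\cdots+\beta_n=a}\binom{m+b+\sum_j\beta_je_j}{m}.$$
\begin{itemize}
\item If $m=n=1$, then $N+1\geq9$.
\item If $m=1<n$, then $N+1\geq(n+1)(n+2)$.
\item If $n=1<m$, then $N+1\geq m+1+\binom{m+2}2$. Moreover $N+1\geq12$, except when $m=2$ and $a=b=e_1=1$, in which case $N=8$.
\item If $m,n\geq2$, then $N+1\geq(m+1)(n+1)$. Moreover $N+1\geq12$, except for the Segre variety $\PP^2\times\PP^2\subset\PP^8$.
\end{itemize}
So $(*)$ holds in every case. In particular, Theorem \ref{seed} applies to the surfaces of Lemma \ref{quads} that are used below.

\medskip
\noindent{\em Claim.} The variety $Y^0=Y_{\min(m,2),\min(n,2)}$ satisfies $\ara(Y^0)\leq N-2$.
\medskip

{\em The case $Y^0=Y_{1,1}$.} This is Theorem \ref{seed}, i).

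\medskip
{\em The cases $Y^0=Y_{1,2}$ and $Y^0=Y_{2,1}$.} In the first case, choose $c>b'$ such that $c+e_2$ is a power of $p$, and put
$$\theta_1=u_2,\qquad\theta_2=s_0^{c+e_2}u_2-s_1^{c+e_1}u_1.$$
In the second case, choose a power $t>a'$ of $p$, let $c=c(t)\leq b'$, and put
$$\theta_1=s_2,\qquad\theta_2=s_2^cu_0^t-s_1^{c+te_1}u_1^t.$$
The set $X=\{\theta_1\theta_2=0\}\subset Y^0$ is $S\cup F_c$, respectively $S\cup G_t$. So $\ara(X)\leq N-2$ by Theorem \ref{seed}, ii).

We apply Proposition \ref{cell} with $W=Y^0$ and $r=N-2$. Condition a) holds by $(*)$. The classes of $\theta_1,\theta_2$ are $\xi-e_2\eta,\ \xi+c\eta$ in the first case, and $\eta,\ t\xi+c\eta$ in the second. In both cases $a'\xi+b'\eta$ is a combination of them with positive rational coefficients. This gives b).

These two classes generate a subgroup of $\Pic(Y)$ of index $c+e_2$, respectively $t$, which is a power of $p$. Therefore the variety $E_1=\{\theta_1=\theta_2=1\}$, in the space of Cox coordinates of $Y^0$, maps finitely and bijectively onto the nonsingular affine variety $E=Y^0\setminus X$. Now $E_1$ is the hypersurface
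$$s_0^{c+e_2}=1+s_1^{c+e_1}u_1,\qquad\text{respectively}\qquad u_0^t=1+s_1^{c+te_1}u_1^t,$$
in the affine space with coordinates $s_0,s_1,u_0,u_1$. Forgetting $s_0$, respectively $u_0$, gives a finite bijective morphism $E_1\to\A^3$.

Let $I$ be the ideal sheaf of $E$ in $\PP^N\setminus X$. By Corollary \ref{frobtriv}, the pull-back of $I/I^2$ under the $q'$-th power map is trivial of rank $N-3$, for some power $q'$ of $p$. Let $J$ be the ideal generated by the $q'$-th powers of the local sections of $I$. This pull-back surjects onto $J/IJ$. Since $E$ is affine and $I$ is nilpotent modulo $J$, the sheaf $J/J^2$ is generated by $N-3$ global sections. This gives c).

\medskip
{\em The case $Y^0=Y_{2,2}$.} Let $c=c(1)$, and put
$$\varphi=s_2^cu_0-s_1^{c+e_1}u_1,\qquad\psi=\varphi+s_0^{c+e_2}u_2.$$
Inside $Y^0$ we have $\{\psi=s_2u_2=0\}=F_c\cup G_1$, and this set is defined by $N-2$ equations by Theorem \ref{seed}, ii). Starting from it, we add four sets $W$ in succession. In each row below, $X$ is the union obtained so far.
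$$\begin{array}{c|c|c}
X&W&W\setminus X\\ \hline
\{\psi=s_2u_2=0\}&\{\psi=0\}&W\cap\{s_2u_2\neq0\}\\
\{\psi=0\}&\{\varphi=0\}&W\cap\{s_0u_2\neq0\}\\
\{\psi\varphi=0\}&\{s_2u_0=0\}&W\cap\{\psi s_1u_1\neq0\}\\
\{\psi\varphi s_2u_0=0\}&Y^0&W\cap\{\psi\varphi s_2u_0\neq0\}
\end{array}$$
In each row $3\leq\dim(W)\leq d\leq N-4$, so Lemma \ref{chart} applies with $r=N-2$. This proves the claim.

\medskip
It remains to add, in order of increasing $i+j$, the varieties $Y_{i,j}$ that are not contained in $Y^0$. Each of them has $3\leq i+j\leq d\leq N-4$, and its part not yet covered is $Y_{i,j}\cap\{s_iu_j\neq0\}$. So Lemma \ref{chart} applies each time, and $\ara(Y)\leq N-2$.

\medskip
{\em Step $2$. If $\gcd(a,b)$ is not a power of $p$, then $\ara(Y)\leq N-1$.}
\medskip

For a complete linear system this is Theorem \ref{toric}. Otherwise $N\geq d+4$. Consider the curve $\Gamma=Y_{1,0}\cup Y_{0,1}$, whose components have degrees $b,a\geq2$. The five sections
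$$x_1=s_0^bu_0^a,\qquad x_2=s_1^bu_0^a,\qquad x_3=s_0^{b+ae_1}u_1^a,$$
$$y_2=s_0^{b-1}s_1u_0^a,\qquad y_3=s_0^{b+e_1}u_0^{a-1}u_1$$
give a separating tuple in $\mathcal A(\Gamma)$. The image of $\Gamma$ is defined by the three equations
$$y_2^b=x_1^{b-1}x_2,\qquad y_3^a=x_1^{a-1}x_3,\qquad x_2x_3=0.$$
By Proposition \ref{transfer}, $\ara(\Gamma)\leq N-1$. Now add the $Y_{i,j}$ with $i+j\geq2$ in order of increasing dimension, using Lemma \ref{chart} with $r=N-1$.

\medskip
{\em Step $3$. These bounds are sharp.}
\medskip

Since $\Pic(Y)\cong\mathbb Z^2$, Proposition \ref{lower}, ii) gives $\ara(Y)\geq N-2$. If a prime $\ell\neq p$ divides both $a$ and $b$, Proposition \ref{lower}, i) gives $\ara(Y)\geq N-1$.
\end{proof}

\begin{examples}
1. Let $\PP^1\times\PP^1$ be embedded by the complete linear system of bidegree $(a,b)$, with $\gcd(a,b)=1$. Then $(l_1,\ldots,l_4)=(b,a,b,a)$. In the notation of Lemma \ref{factorial}, the surface pulls back to the quadric $z_1z_3=z_2z_4$. It is therefore cut out on $Z$ by
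$$(z_1z_3-z_2z_4)^{abq},$$
which is a form in the $x_i,y_i$ for large $q$. This form plays the role of the ``bridge'' of \cite{BV}. For instance, the surface of bidegree $(2,3)$ in $\PP^{11}$ is the intersection of $9$ hypersurfaces in every positive characteristic. The surface of bidegree $(2,2)$ in $\PP^8$ needs $6$ hypersurfaces if $p=2$, and $7$ in every other characteristic, zero included.

\medskip
2. For the Segre--Veronese embedding of $\PP^m\times\PP^n$ of bidegree $(b,a)$, in characteristic $p>0$, the arithmetic rank is
$$\binom{m+b}{m}\binom{n+a}{n}-3$$
if $\gcd(a,b)$ is a power of $p$, and one more otherwise.

\medskip
3. In positive characteristic, every isomorphic projection into $\PP^N$ of a rational normal scroll of dimension $d\geq2$ has arithmetic rank $N-2$, provided that $N\geq\max\{10,d+4\}$. For $d=2$ it is enough that $N\geq7$.
\end{examples}

\end{document}
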